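\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tovia}{\rightsquigarrow}
\newcommand{\both}{\leftrightsquigarrow}
\newcommand{\tod}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}

\begin{document}
\title{\bf The strong giant by a backward search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let each of $n$ vertices independently send a random number of arcs, with
law $F$, to uniformly chosen targets. Penrose proved that the fraction of
vertices in the largest strong component converges to a product of two
survival probabilities, and that the second largest component has
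sublinear size. We give a short self-contained proof, with no assumption
on $F$. It rests on the fact that a search against the direction of the
arcs is exactly a binomial process. The same proof covers Penrose's
extension to laws depending on $n$, apart from one degenerate case, in
which we show that the extension fails.
\end{abstract}

\section{Introduction}

Let $F$ be a probability law on $\Z_+:=\{0,1,2,\ldots\}$, with mean
$\mu_F\in[0,\infty]$, and attach independent variables $D_1,\ldots,D_n$
of law $F$ to the vertices in $[n]:=\{1,\ldots,n\}$. We study two random
digraphs. In $G_{n,F}$, vertex $i$ sends $D_i$ arcs to independent uniform
elements of $[n]$. In $\tG_{n,F}$, it sends one arc to each element of a
uniformly chosen subset of $[n]\setminus\{i\}$ of size $\min(D_i,n-1)$.
In both models, different vertices choose independently.

Let $i\tovia j$ mean that some directed path, possibly of length zero,
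leads from $i$ to $j$, and let $i\both j$ mean that $i\tovia j\tovia i$.
The equivalence classes of $\both$ are the \emph{strong components}. Their
sizes are denoted $L_1\ge L_2\ge\cdots$, the list being padded with zeros.
Put $T_i:=|\{j:i\tovia j\}|$.

Penrose \cite{Pen} found the limits of $L_1/n$ and $L_2/n$ in both models
(Theorem \ref{thgiant} below). His proof, the only one we know for general
$F$, starts from a limit theorem for $T_1$ due to Comets, Delarue and
Schott \cite{CDS}, whose argument he reworks when $F$ depends on $n$. It
also needs a joint branching approximation for forward and backward
neighbourhoods, a truncation for infinite means, and a comparison between
the two models. The proof given here has none of these steps. Beyond
elementary probability, it uses only the Poisson limit of the multinomial
law and the extinction probability of a Poisson branching process.

For constant outdegrees see \cite{CD} and its references; for other models
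of random digraphs see \cite{BGJ,CP,CF}. Van der Hofstad and Pandey
\cite{HP} reduce results of this kind to local convergence together with
a connectivity condition, both of which must then be checked for the model
at hand.

In method, the closest work is that of Karp \cite{Karp} on digraphs with
independent arcs. He described a search by a binomial process and excluded
reachable sets of intermediate size by a Chernoff bound. Our Lemma
\ref{lemsearch} follows his argument, which turns out to survive the
dependence between arcs provided that the search runs backwards. Several
other devices are borrowed too. Backward reachable sets are the
susceptibility sets of epidemic theory, used for exact calculations in
such models by Ball \cite{Ball}. Representations by independent thresholds
go back to Sellke \cite{Sel} and Scalia-Tomba \cite{ST}. Exposing a few
vertices last is the familiar cavity idea, and sums of squared component
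sizes appear in \cite{HP,Pen}.

\section{Statement of results}

For a law $F$ on $\Z_+\cup\{\infty\}$ put
$\phi_F(z):=\sum_{k\in\Z_+}F(\{k\})z^k$, and let $1-\sigma(F)$ be the
least fixed point of $\phi_F$ in $[0,1]$. This fixed point is the
extinction probability of a Galton--Watson process with offspring law $F$
and one ancestor. Let $\sigma'(\mu)$ be the value of $\sigma$ at the
Poisson law of mean $\mu$, with $\sigma'(\infty):=1$. Recall that
$\sigma'(\mu)>0$ exactly when $\mu>1$.

\begin{theorem}[Penrose]\label{thgiant}
Let $F$ be any law on $\Z_+$. In each of $G_{n,F}$ and $\tG_{n,F}$, as
$n\to\infty$,
\[
L_1/n\toP\sigma'(\mu_F)\sigma(F),\qquad L_2/n\toP0 .
\]
\end{theorem}

In the next two results the law may depend on $n$. Fix positive integers
$b_n=o(n)$. Write $F_n\Rightarrow F$ when $F_n(\{k\})\to F(\{k\})$ for
every $k\in\Z_+$, and write $\delta_1$ for the unit mass at $1$.

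\begin{theorem}\label{thvary}
For each $n$ let $F_n$ be a law on $\{0,\ldots,b_n\}$. Assume that
$F_n\Rightarrow F$, a law on $\Z_+\cup\{\infty\}$, and that
$\mu_{F_n}\to\mu\in[0,\infty]$. If $\mu>1$, assume also that
$F\ne\delta_1$. Then in each of $G_{n,F_n}$ and $\tG_{n,F_n}$,
\[
L_1/n\toP\sigma'(\mu)\sigma(F),\qquad L_2/n\toP0 .
\]
\end{theorem}

\begin{theorem}\label{thunif}
Let $\gamma,\eps>0$. In each of $G_{n,F}$ and $\tG_{n,F}$,
\[
\Pr\big[\,|L_1/n-\sigma'(\mu_F)\sigma(F)|+L_2/n>\eps\,\big]\to0
\]
uniformly over laws $F$ on $\{0,\ldots,b_n\}$ with $F(\{1\})\le1-\gamma$.
\end{theorem}

We obtain all three theorems from a description of reachability among
finitely many vertices.

\begin{theorem}\label{threach}
Assume either the hypotheses of Theorem \ref{thvary}, or that every $F_n$
equals one law $F$ on $\Z_+$ and $\mu=\mu_F$. Let
$\xi_1,\eta_1,\xi_2,\eta_2,\ldots$ be independent Bernoulli variables with
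$\E\xi_i=\sigma(F)$ and $\E\eta_i=\sigma'(\mu)$. Then in each of
$G_{n,F_n}$ and $\tG_{n,F_n}$, for every fixed $r\ge2$,
\begin{equation}\label{reach}
\big(\ind\{i\tovia j\}\big)_{i,j\in[r],\,i\ne j}\tod
(\xi_i\eta_j)_{i,j\in[r],\,i\ne j}.
\end{equation}
In particular, $T_1/n\tod\sigma'(\mu)\xi_1$.
\end{theorem}

The idea is as follows. Withhold the arcs leaving $1,\ldots,r$. A backward
search from any of these vertices either dies quickly or, with probability
about $\sigma'(\mu)$, finds about $\sigma(F)n$ vertices. A search from all
of them together finds essentially no more, so the large sets found
nearly coincide. Now restore the withheld arcs. Then $\eta_j$ records
whether the search from $j$ found this common set, and $\xi_i$ whether
$i$ has an arc into it.

Theorems \ref{thvary} and \ref{thunif}, and the last assertion of Theorem
\ref{threach}, appear in the arXiv version of \cite{Pen} without the
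restrictions involving $\delta_1$ and $\gamma$. We close this section with
an example showing that they are false in that form. Take
\[
b_n=\lceil n^{3/4}\rceil,\qquad F_n(\{b_n\})=1/b_n,\qquad
F_n(\{1\})=1-1/b_n .
\]
Then $F=\delta_1$, $\mu=2$ and $\sigma(F_n)=\sigma(F)=1$, so the predicted
limit of both $L_1/n$ and $T_1/n$ is $\sigma'(2)>0$. Put
$m:=\lceil n^{2/3}\rceil$ and follow the arcs from vertex $1$ until
reaching a vertex that has outdegree $b_n$ or has been visited before.
The chance of meeting outdegree $b_n$ among the first $m$ vertices is at
most $m/b_n\to0$. The chance of making $m$ steps without a repetition is
at most $\prod_{t=0}^{m-1}(1-t/n)\to0$. So $\Pr[T_1>m]\to0$ in both
models. Since $L_1\le m+|\{i:T_i>m\}|$, also $L_1/n\toP0$.

If instead $b_n\to\infty$ slowly enough, then Theorem \ref{thgiant} and a
diagonal argument give $L_1/n\toP\sigma'(2)$, with the same $F$ and $\mu$.
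Thus redefining $\sigma(\delta_1)$ would not remove the exception.

\section{Proof of Theorem \ref{threach}}

We treat both models at once, under the hypotheses of Theorem
\ref{threach}. Write $\sigma:=\sigma(F)$, $\sigma':=\sigma'(\mu)$ and
$h(x):=1-\phi_F(1-x)$. We use the standard inequalities
\begin{equation}\label{sign}
\begin{aligned}
h(x)&<x &&\text{if }\sigma<x<1,\\
h(x)&>x &&\text{if }0<x<\sigma\text{ and }F\ne\delta_1 .
\end{aligned}
\end{equation}
Indeed, $\phi_F(z)-z$ is positive to the left of its first zero
$1-\sigma$. It is convex, and nonpositive at $1$, so on $(1-\sigma,1)$ it
is either negative throughout or identically zero. For $\sigma>0$ the
second possibility forces $F=\delta_1$.

Let $N_i$ be the set of vertices other than $i$ that receive an arc from
$i$. The sets $N_1,\ldots,N_n$ are independent. Say that $i$ \emph{hits} a
set $S$ if $N_i\cap S\ne\emptyset$, and \emph{misses} it otherwise. By
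symmetry, the probability that a vertex hits a given set of $t$ other
vertices depends only on $n$ and $t$. Call it $h_n(t)$, and put
$h_n(t):=h_n(n-1)$ for $t\ge n$.

\begin{lemma}\label{lemhit}
The function $h_n$ is nondecreasing and subadditive, and $h_n(t)/t$ is
nonincreasing in $t\ge1$. For fixed $x\in(0,1)$ and fixed $t\ge1$,
\begin{equation}\label{limits}
h_n(\lfloor xn\rfloor)\to h(x),\qquad nh_n(t)\to\mu t .
\end{equation}
\end{lemma}

\begin{proof}
Let $1\le t<n$. The increment $h_n(t)-h_n(t-1)$ is the probability that
vertex $n$ hits $\{1\}$ and misses $\{2,\ldots,t\}$, which is
nonincreasing in $t$. So $h_n$ is nondecreasing and concave with
$h_n(0)=0$, and the first assertions follow.

We have $1-h_n(t)=\sum_kF_n(\{k\})m_k$, where $m_k=(1-t/n)^k$ in the first
model and $m_k=\prod_{l=1}^{\min(k,n-1)}(1-t/(n-l))^+$ in the second. In
either case, using the union bound for the first inequality,
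\[
1-\frac{kt}{n-1}\le m_k\le e^{-kt/n}\le\frac1{1+kt/n}.
\]
For $t=\lfloor xn\rfloor$ we have $m_k\to(1-x)^k$, and $m_k\le e^{-kx/2}$
once $n\ge2/x$. Dominated convergence gives the first limit. For fixed $t$,
\[
t\sum_k\frac{kF_n(\{k\})}{1+kt/n}\le nh_n(t)\le\frac{n}{n-1}\,t\mu_{F_n}.
\]
If $F_n=F$ for all $n$, the sum tends to $\mu$ by monotone convergence.
Otherwise it is at least $\mu_{F_n}/(1+b_nt/n)$, which tends to $\mu$.
This gives the second limit.
\end{proof}

Fix $r\ge2$, call the vertices in $[r]$ \emph{roots}, and let $n>r$. For a
root $j$, let $W_j$ be the set of vertices from which $j$ can be reached
after all arcs leaving roots have been deleted. Thus $W_j\cap[r]=\{j\}$,
and $W_j$ is determined by $N_{r+1},\ldots,N_n$. For nonempty
$J\subset[r]$ put
\[
W_J:=\bigcup_{j\in J}W_j,\qquad p_J:=h_n(|W_J|),\qquad p_j:=p_{\{j\}} .
\]

\begin{lemma}\label{lemsearch}
Let $J\subset[r]$ have $s\ge1$ elements, and put $q:=(1-\sigma')^s$. Then
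$p_J\tod\sigma\beta$, where $\beta$ is Bernoulli with $\Pr[\beta=0]=q$.
\end{lemma}

\begin{proof}
We list $W_J$ as $w_1,w_2,\ldots$, starting with the elements of $J$. At
step $t\ge1$, append in increasing order all unlisted non-roots that hit
$\{w_t\}$. Stop if the list then has length $t$; in that case $|W_J|=t$.

Any history of the first $t-1$ steps is an intersection of conditions on
the separate sets $N_u$. For an unlisted non-root $u$, the condition is
that $u$ misses $\{w_1,\ldots,w_{t-1}\}$. Given the history, any such
vertices are therefore appended at step $t$ independently, each with
probability $(h_n(t)-h_n(t-1))/(1-h_n(t-1))$. Hence the number appended by
step $t$ has the same transition probabilities as
\[
X_t:=|\{l\in[n-r]:U_l\le h_n(t)\}|\sim\mathrm{Bin}(n-r,h_n(t)),
\]
where the $U_l$ are independent and uniform on $(0,1)$. So we may take
\[
p_J=h_n(\tau),\qquad\tau:=\min\{t\ge1:s+X_t\le t\}.
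\]
It suffices to prove the following three statements.

\medskip\noindent
(i) \emph{If $x>0$, then $\liminf_n\Pr[p_J\le x]\ge q$.}

Suppose $\mu<\infty$ and fix $K$. The first $K$ increments of $X$ are
multinomial cell counts, so by \eqref{limits} they converge in law to
independent Poisson variables of mean $\mu$. With such increments, $\tau$
would be the total population of a Poisson branching process with $s$
ancestors, explored one individual at a time. That population is finite
with probability $q$, so
\begin{equation}\label{early}
\lim_{K\to\infty}\lim_{n\to\infty}\Pr[\tau\le K]=q .
\end{equation}
As $h_n(K)\to0$ for each $K$, (i) follows. If $\mu=\infty$, then $q=0$ and
(i) is trivial; \eqref{early} still holds, because
$\tau\ge X_1\toP\infty$.

\medskip\noindent
(ii) \emph{If $0<x<\sigma$, then $\limsup_n\Pr[p_J\le x]\le q$.}

We may assume $q<1$. Then $\mu>1$, so $F\ne\delta_1$, and by \eqref{sign}
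we can choose $a$ with $1<a<h(x)/x$. By Lemma \ref{lemhit}, for large $n$
and all $1\le t\le xn$,
\[
\E X_t\ge t\,(n-r)\frac{h_n(\lfloor xn\rfloor)}{\lfloor xn\rfloor}\ge at ,
\]
and therefore
\[
\Pr[\tau=t]\le\Pr[X_t\le t]\le a^t\,\E a^{-X_t}
\le a^te^{-(1-1/a)\E X_t}\le(ae^{1-a})^t .
\]
Since $ae^{1-a}<1$, this bound is summable in $t$, and \eqref{early} gives
$\Pr[\tau\le xn]\to q$. For large $n$ we have
$h_n(\lfloor xn\rfloor)>x$, so that $p_J\le x$ implies $\tau\le xn$.

\medskip\noindent
(iii) \emph{If $\sigma<x<1$, then $\Pr[p_J\le x]\to1$.}

By Chebyshev's inequality, \eqref{limits} and \eqref{sign}, we have
$X_{\lfloor xn\rfloor}/n\toP h(x)<x$. So $\Pr[\tau\le xn]\to1$. For large
$n$ we have $h_n(\lfloor xn\rfloor)<x$, so that $\tau\le xn$ implies
$p_J\le x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threach}]
For distinct roots $i,j$ let $A_{ij}$ be the event that $i$ hits $W_j$.
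Cutting a path at its visits to roots shows that $i\tovia j$ exactly when
$A_{ii_1},A_{i_1i_2},\ldots,A_{i_lj}$ all occur for some chain of distinct
roots $i,i_1,\ldots,i_l,j$ with $l\ge0$. The relation
$\{(i,j):\xi_i\eta_j=1\}$ is already transitive, so \eqref{reach} will
follow from
\begin{equation}\label{direct}
(\ind_{A_{ij}})_{i\ne j}\tod(\xi_i\eta_j)_{i\ne j}.
\end{equation}

Let $\Pr^*$ denote probability given $N_{r+1},\ldots,N_n$, and let
$A_i\supset A_{ij}$ be the event that $i$ hits $W_{[r]}$. Then
$\Pr^*[A_{ij}]=p_j$. Under $\Pr^*$ the events $A_1,\ldots,A_r$ are
independent, with common probability $p:=h_n(|W_{[r]}|-1)$. By Lemma
\ref{lemhit},
\begin{equation}\label{sandwich}
p_j\le p\le p_{[r]},\qquad
\max_{j\in J}p_j\le p_J\le\sum_{j\in J}p_j .
\end{equation}

If $\sigma=0$, then $\Pr[A_{ij}]=\E p_j\to0$ by Lemma \ref{lemsearch}, and
\eqref{direct} holds. Otherwise take $0<\eps<\sigma/(2r)$, and let $H$ be
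the event that every $p_J$ is within $\eps$ of $0$ or of $\sigma$. By
Lemma \ref{lemsearch}, $\Pr[H]\to1$. Put $B:=\{j\in[r]:p_j>\sigma/2\}$. On
$H$, \eqref{sandwich} shows that $B\cap J=\emptyset$ if and only if
$p_J\le\sigma/2$. Hence $\Pr[B\cap J=\emptyset]\to(1-\sigma')^{|J|}$ for
every $J$, and by inclusion--exclusion,
\begin{equation}\label{Blaw}
(\ind\{j\in B\})_{j\in[r]}\tod(\eta_j)_{j\in[r]} .
\end{equation}

On $H$ we also have, using \eqref{sandwich},
\[
\Pr^*[A_{ij}]\le\eps\quad(j\notin B),\qquad
\Pr^*[A_i\setminus A_{ij}]=p-p_j\le2\eps\quad(j\in B),
\]
and $|p-\sigma|\le\eps$ unless $B$ is empty. Replace each $\ind_{A_{ij}}$
by $\ind_{A_i}\ind\{j\in B\}$, and then each $\ind_{A_i}$ by $\xi_i$, the
$\xi_i$ being independent of the digraph. On $H$, these replacements
change the $\Pr^*$-law of the array by at most $2r(r-1)\eps$ and $r\eps$
respectively in total variation. So the unconditional laws of
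$(\ind_{A_{ij}})$ and $(\xi_i\ind\{j\in B\})$ differ by at most
$2r^2\eps+\Pr[H^c]$. As $\eps$ can be arbitrarily small, \eqref{Blaw}
yields \eqref{direct}, and hence \eqref{reach}.

Finally, for each $k\ge1$, symmetry and \eqref{reach} give
\[
\E[(T_1/n)^k]=\Pr[1\tovia j\text{ for }2\le j\le k+1]+o(1)
\to\sigma(\sigma')^k .
\]
These are the moments of $\sigma'\xi_1$, and $0\le T_1/n\le1$, so
$T_1/n\tod\sigma'\xi_1$.
\end{proof}

\section{Proof of Theorems \ref{thgiant}, \ref{thvary} and \ref{thunif}}

\begin{proof}[Proof of Theorems \ref{thgiant} and \ref{thvary}]
Theorem \ref{threach} applies in both settings. Put $c:=\sigma\sigma'$,
$\ell_k:=L_k/n$, $Q:=\sum_k\ell_k^2$ and $R:=\sum_k\ell_k^4$. In the limit
\eqref{reach}, the event $i\both j$ becomes $\xi_i\eta_i=\xi_j\eta_j=1$,
and the products $\xi_i\eta_i$ are independent Bernoulli variables of mean
$c$. Four independent uniform vertices are distinct with probability
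tending to one, so by symmetry
\begin{align*}
\E[Q]&=\Pr[1\both2]+o(1)\to c^2,\\
\E[Q^2]&=\Pr[1\both2,\ 3\both4]+o(1)\to c^4,\\
\E[R]&=\Pr[1\both2\both3\both4]+o(1)\to c^4 .
\end{align*}
The first two limits give $Q\toP c^2$. Since $R\le\ell_1^2Q$,
\[
\ell_2^4\le(Q-\ell_1^2)^2\le Q(Q-\ell_1^2)\le Q^2-R ,
\]
and the mean of the right side tends to zero. Therefore $\ell_2\toP0$ and
$\ell_1\toP c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thunif}]
If the assertion were false, the probability would stay bounded away from
zero for some admissible laws $F_n$, along a subsequence. Passing to a
further subsequence, we may suppose that $F_n\Rightarrow F$ and
$\mu_{F_n}\to\mu\in[0,\infty]$. Neither $F$ nor any $F_n$ equals
$\delta_1$, and $\phi_{F_n}\to\phi_F$ on $[0,1)$. Applying \eqref{sign} to
$F$ and to $F_n$ therefore gives $\sigma(F_n)\to\sigma(F)$. The same
reasoning for Poisson laws, whose limit is the unit mass at $\infty$ when
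$\mu=\infty$, gives $\sigma'(\mu_{F_n})\to\sigma'(\mu)$. This contradicts
Theorem \ref{thvary}, whose proof applies unchanged along a subsequence.
\end{proof}

\end{document}
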